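\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics of radial solutions]{A short proof of the sharp asymptotics of radial solutions of planar Lane-Emden and H\'enon problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification:} 35B05, 35B40, 35J91.}
\thanks{\textit{Keywords}: Lane-Emden equation, H\'enon equation, nodal radial solutions, large exponent, tower of bubbles.}

\begin{abstract}
Ianni and Salda\~na determined the behavior as $p\to+\infty$ of every radial solution of $-\Delta u=|x|^\alpha|u|^{p-1}u$, $\alpha\ge0$, in the unit disc with Dirichlet or Neumann conditions and in the whole plane. We give a short, self-contained proof of their theorems. In a logarithmic variable, each nodal region is described by the same Volterra equation, with a parameter fixed by the preceding zero. Gronwall's inequality and concavity give the limit of this equation, and the sharp constants follow by going from one zero to the next.
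\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\ge 0$, $p>1$, and let $B$ be the unit disc of $\R^2$. This paper concerns the classical radial solutions of
\begin{equation}\label{plane}
-\Delta u=|x|^\alpha|u|^{p-1}u\qquad\text{in }\R^2,
\end{equation}
and those of
\begin{equation}\label{disc}
-\Delta u=|x|^\alpha|u|^{p-1}u\qquad\text{in }B
\end{equation}
subject to one of the boundary conditions
\begin{align}
u&=0\qquad\text{on }\partial B,\label{Dir}\\
\partial_\nu u&=0\qquad\text{on }\partial B.\label{Neu}
\end{align}
The equation is named after Lane and Emden if $\alpha=0$, and after H\'enon if $\alpha>0$. We fix $\alpha$ and let $p\to+\infty$.

For \emph{positive} solutions of the Dirichlet Lane-Emden problem, this limit was first studied by Ren and Wei \cite{RW1,RW2}. Adimurthi and Grossi \cite{AG} proved that the maximum of a least energy solution tends to $\sqrt e$, and that a rescaling converges to a solution of the Liouville equation $-\Delta Z=e^Z$. Kamburov and Sirakov \cite{KS} later bounded all positive solutions uniformly for large $p$.

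\emph{Sign-changing} solutions behave differently. Grossi, Grumiau and Pacella \cite{GGP} showed that the radial solution with two nodal regions is a superposition of a regular and a singular Liouville bubble, and they computed the limits of its extrema and of its energy. Their analysis was extended to symmetric domains in \cite{DIP} and to $\alpha>0$ in \cite{AmG}. Ianni and Salda\~na \cite{IS} then treated any number of nodal regions, any $\alpha\ge0$ and both boundary conditions, and deduced that nodal solutions admit no uniform bound. The Morse index computation in \cite{ADI} rests on their results. A bubble decomposition without symmetry has recently been obtained in \cite{WWWZ}.

The proof in \cite{IS} is an induction on the number of nodal regions. It takes as input the asymptotics of least energy solutions, an a priori energy bound and the concentration analysis of \cite{DIP}. The solution is rescaled around its last critical point, whose position is not known in advance, so the limit profile contains an unknown parameter. Following \cite{GGP}, the constants are then identified by combining Fatou's lemma, the Pohozaev identity and integral identities with logarithmic weights.

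In this paper we prove the same theorems without any of these inputs. Two observations make this possible. First, each nodal region can be rescaled around a point \emph{computed from the preceding zero}. The parameter of the bubble is then known beforehand, so no compactness argument or classification theorem is needed, and the first nodal region needs no separate analysis. Second, the rescaled solution is \emph{concave} in the logarithmic variable. This gives an integrable majorant on the whole nodal region, and dominated convergence carries the asymptotics to the next zero.

Several ingredients come from earlier work. The use of the logarithmic (Emden-Fowler) variable, of concavity and of explicit solutions of the Liouville equation for planar radial problems goes back at least to Atkinson and Peletier \cite{AP}. For nonlinearities of the type $e^{u^q}$, McLeod and McLeod \cite{MM} described heuristically a bouncing process governed by a recurrence; see Naimen \cite{N} for an account and for a proof by blow-up analysis. The rescaling that leads to $(1+z/p)^p$ is that of \cite{AG}. The reduction of all the problems to a single entire solution is standard and also appears in \cite{IS}.

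\section{Main results and ideas}

We write $u(r)$ for a radial function $u(x)$, with $r=|x|$, and we set
\[
\kappa:=\frac{\alpha+2}{2}.
\]
Unless otherwise stated, limits are taken as $p\to+\infty$. We begin with the constants.

\begin{definition}\label{def:const}
Let $\theta_0:=2$ and, for $k\ge1$, let $\theta_k>2$ be the unique solution of
\begin{equation}\label{theta}
(\theta_k-2)\,e^{-\frac{2}{\theta_k-2}}=(\theta_{k-1}+2)\,e^{\frac{2}{\theta_{k-1}+2}}.
\end{equation}
For $k\ge0$ put
\begin{equation}\label{hPQ}
h_k:=\prod_{j=1}^k\frac{\theta_{j-1}+2}{\theta_j-2},\qquad
P_{k+1}:=\frac{1}{h_k}\,e^{\frac{2}{\theta_k+2}},\qquad
Q_{k+1}:=(\theta_k+2)h_k,
\end{equation}
so that $h_0=1$. Finally, let
\begin{equation}\label{RDSM}
R^m_i:=\frac{P_i}{P_m},\qquad D^m_i:=P_mQ_i,\qquad S^m_i:=\frac1{P_mh_i},\qquad M^m_i:=P_mh_i,
\end{equation}
where $i\ge1$ in the first three formulas and $i\ge0$ in the last.
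\end{definition}

By \eqref{theta} and \eqref{hPQ} we also have
\begin{equation}\label{match}
P_k=\frac1{h_k}\,e^{-\frac2{\theta_k-2}},\qquad Q_k=(\theta_k-2)h_k\qquad\text{for }k\ge1.
\end{equation}
In particular $1=1/h_0<P_1<1/h_1<P_2<\cdots$, which orders the constants in \eqref{RDSM}.

These are the constants of \cite[Definitions 2.1 and 2.2]{IS}. Indeed, \eqref{theta} says that $2/(\theta_k-2)$ is the value of the Lambert function at $\frac{2}{\theta_{k-1}+2}e^{-2/(\theta_{k-1}+2)}$. Moreover,
\[
M^k_{k-1}=e^{\frac2{\theta_{k-1}+2}},\quad D^k_k=(\theta_{k-1}+2)M^k_{k-1},\quad
S^k_{k-1}=\frac1{M^k_{k-1}},\quad
R^k_{k-1}=\frac{M^{k-1}_{k-2}(\theta_{k-2}+2)}{M^k_{k-1}(\theta_{k-1}-2)}
\]
(the last two for $k\ge2$), and passing from $m-1$ to $m$ multiplies $R,S$ and divides $D,M$ by $R^m_{m-1}$.

The five theorems below are Theorems 2.4--2.8 and Corollary 2.9 of \cite{IS}, with small additions that we point out afterwards. The first is the main one.

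\begin{theorem}[Dirichlet problem]\label{thm:D}
Let $m\ge1$. For every $p>1$, problem \eqref{disc}-\eqref{Dir} has exactly two radial solutions $\pm u_p$ with $m-1$ interior zeros, where $u_p(0)=\|u_p\|_{L^\infty}>0$. The zeros $r_i$ and the critical points $s_i$ of $u_p$ interlace,
\[
0=s_0<r_1<s_1<\dots<s_{m-1}<r_m=1,
\]
and each $s_i$ is a local extremum. Moreover,
\begin{gather}
pu_p\to(-1)^{m-1}\kappa D^m_m\log\frac1{|x|}\qquad\text{in }C^1_{loc}(\overline B\setminus\{0\}),\label{green}\\
p\int_0^1|u_p'|^2r\,dr=p\int_0^1|u_p|^{p+1}r^{1+\alpha}\,dr\to\frac{\alpha+2}8(D^m_m)^2,\label{energyD}
\end{gather}
and
\begin{equation}\label{fourD}
\begin{aligned}
r_i^{\frac2{p-1}}&\to(R^m_i)^{1/\kappa},&\qquad p\,r_i|u_p'(r_i)|&\to\kappa D^m_i&\qquad&(1\le i\le m),\\
s_i^{\frac2{p-1}}&\to(S^m_i)^{1/\kappa}\ \ (i\neq0),&|u_p(s_i)|&\to M^m_i&&(0\le i\le m-1).
\end{aligned}
\end{equation}
\end{theorem}

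To describe the profile in each nodal region we set, for $0\le i\le m-1$,
\[
\varepsilon_i:=\Big(\frac{\kappa^2}{p|u_p(s_i)|^{p-1}}\Big)^{\frac1{2\kappa}},\qquad
\xi_i(r):=p\,\frac{(-1)^iu_p(\varepsilon_ir)-|u_p(s_i)|}{|u_p(s_i)|},
\]
where $\xi_i$ is defined for $r_i\le\varepsilon_ir\le r_{i+1}$, with $r_0:=0$. The limit profiles are
\[
Z_i(r):=\log\frac{2\theta_i^2\beta_i^{\theta_i}r^{\kappa(\theta_i-2)}}{(\beta_i^{\theta_i}+r^{\kappa\theta_i})^2},\qquad
\beta_0:=2\sqrt2,\qquad
\beta_i:=\Big(\frac{\theta_i^2-4}2\Big)^{\frac12}\Big(\frac{\theta_i+2}{\theta_i-2}\Big)^{\frac1{\theta_i}}\quad(i\ge1).
\]
They solve $-\Delta Z=\kappa^2|x|^\alpha e^Z+2\pi\kappa(2-\theta_i)\delta_0$ in $\R^2$.

\begin{theorem}[Tower of bubbles]\label{thm:T}
For $0\le i\le m-1$ we have $\xi_i\to Z_i$ in $C^1_{loc}(0,+\infty)$, and
\[
\varepsilon_i\to0,\qquad\frac{r_i}{\varepsilon_i}\to0,\qquad
\frac{s_i}{\varepsilon_i}\to\Big(\frac{\theta_i^2-4}2\Big)^{\frac1{2+\alpha}},\qquad
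\frac{\varepsilon_i}{r_{i+1}}\to0.
\]
\end{theorem}

\begin{theorem}[Neumann problem]\label{thm:N}
Let $m\ge2$. For every $p>1$, problem \eqref{disc}-\eqref{Neu} has exactly two radial solutions $\pm\bar u_p$ with $m-1$ interior zeros, where $\bar u_p(r)=s_{m-1}^{2\kappa/(p-1)}u_p(s_{m-1}r)$. The zeros and the critical points of $\bar u_p$ are $\bar r_i=r_i/s_{m-1}$ and $\bar s_i=s_i/s_{m-1}$, $i\le m-1$. With $S:=S^m_{m-1}$,
\[
\bar r_i^{\frac2{p-1}}\to\Big(\frac{R^m_i}{S}\Big)^{1/\kappa},\quad
p\,\bar r_i|\bar u_p'(\bar r_i)|\to\kappa SD^m_i,\quad
\bar s_i^{\frac2{p-1}}\to\Big(\frac{S^m_i}{S}\Big)^{1/\kappa},\quad
|\bar u_p(\bar s_i)|\to SM^m_i
\]
for $1\le i\le m-1$, the last limit also for $i=0$. Furthermore,
\begin{equation}\label{energyN}
p\int_0^1|\bar u_p'|^2r\,dr=p\int_0^1|\bar u_p|^{p+1}r^{1+\alpha}\,dr\to\frac{\alpha+2}8(\theta_{m-1}^2-4),
\end{equation}
and $\bar u_p\to(-1)^{m-1}$ locally uniformly in $\overline B\setminus\{0\}$.
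\end{theorem}

\begin{theorem}[Problem in $\R^2$]\label{thm:W}
The radial solution $w_p$ of \eqref{plane} with $w_p(0)=1$ has infinitely many zeros $\rho_m$ and critical points $\delta_m$, with $0=\delta_0<\rho_1<\delta_1<\rho_2<\cdots$. For every $m\ge1$ we have $u_p(r)=\rho_m^{2\kappa/(p-1)}w_p(\rho_mr)$ and
\[
\rho_m^{\frac2{p-1}}\to P_m^{1/\kappa},\qquad p\,\rho_m|w_p'(\rho_m)|\to\kappa Q_m,\qquad
\delta_m^{\frac2{p-1}}\to h_m^{-1/\kappa},\qquad|w_p(\delta_m)|\to h_m.
\]
\end{theorem}

\begin{theorem}[No uniform bound]\label{thm:G}
Let $c_1:=\sqrt\pi$, $c_2:=6\,\Gamma(\frac34)/\Gamma(\frac14)$, and
\[
K_m^-:=c_1\frac{\Gamma(m)}{\Gamma(m-\frac12)},\qquad K_m^+:=c_2\frac{\Gamma(m+\frac14)}{\Gamma(m-\frac14)}.
\]
The solutions with $m-1$ interior zeros satisfy
\[
K_m^-e^{\frac1{4m-1}}<\lim_{p\to\infty}\|u_p\|_{L^\infty}<K_m^+e^{\frac1{4m-2}},\qquad
K_m^-<\lim_{p\to\infty}\|\bar u_p\|_{L^\infty}<K_m^+.
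\]
There is $\ell\in[c_1,c_2]$ such that, for each $i\ge0$, both $\lim_p|u_p(s_i)|$ and $\lim_p|\bar u_p(\bar s_i)|$ are asymptotic to $\ell h_i\sqrt m$ as $m\to\infty$.
\end{theorem}

The convergence of $\bar u_p$ in Theorem \ref{thm:N} and the existence of $\ell$ are expected, but not proved, in \cite{IS}. The bounds for $\bar u_p$ in Theorem \ref{thm:G} are slightly sharper than those given there.

We end this section with the idea of the proof. All the solutions are rescalings of one function $y(t)$, where $t$ is a logarithmic variable. For large $p$, the graph of $y$ is nearly a broken line that bounces between the curves $\pm e^{-2t/(p-1)}$. Near a bounce, the rescaled function is a Liouville bubble, which turns an incoming slope $a$ into the outgoing slope $-(a+4)$. The recurrence \eqref{theta} says that the line leaving one bounce is the line arriving at the next. Section \ref{sec:y} makes this precise and contains all the asymptotic analysis. Sections \ref{sec:D} and \ref{sec:N} translate the result into Theorems \ref{thm:D}--\ref{thm:W}, and Section \ref{sec:C} proves Theorem \ref{thm:G}.

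\section{The equation in the logarithmic variable}\label{sec:y}

\subsection{Preliminary properties}

The facts in this subsection are classical and hold for every $p>1$.

\begin{lemma}\label{lem:y}
There is a unique solution $y\in C^2(\R)$ of
\begin{equation}\label{y}
y(t)=1-\frac1p\int_{-\infty}^t(t-s)e^{2s}|y|^{p-1}y\,ds
\end{equation}
which is bounded near $-\infty$. The nontrivial radial solutions of \eqref{plane} and of \eqref{disc} are the functions $\pm U_T$, $T\in\R$, where
\begin{equation}\label{UT}
U_T(r):=c(T)\,y(T+\kappa\log r),\qquad c(T):=\Big(\frac{\kappa^2e^{2T}}p\Big)^{\frac1{p-1}}.
\end{equation}
We have $|y|\le1$. The zeros of $y$ are simple and form a sequence $t_1<t_2<\dots\to+\infty$. Setting $t_0:=-\infty$, the function $(-1)^ky$ is positive and strictly concave in $I_k:=(t_k,t_{k+1})$. It has no critical point in $I_0$, and exactly one critical point $t_k^*$ in $I_k$ for $k\ge1$.
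\end{lemma}

\begin{proof}
A radial solution with $u(0)=c$ is the same thing as a continuous solution of
\[
u(r)=c-\int_0^r\rho^{1+\alpha}\log\frac r\rho\;|u|^{p-1}u\,d\rho .
\]
It exists and is unique near $0$ by the contraction principle, and it has a unique maximal continuation. In particular, $c=0$ gives $u\equiv0$. Every $c>0$ equals $c(T)$ for exactly one $T$, and then the substitution \eqref{UT} turns this equation into \eqref{y}. Thus
\begin{equation}\label{ode}
y''=-\tfrac1p\,e^{2t}|y|^{p-1}y,\qquad y(-\infty)=1,\qquad y'=O(e^{2t})\ \text{ as }t\to-\infty.
\end{equation}
The function $\frac p2e^{-2t}(y')^2+\frac1{p+1}|y|^{p+1}$ has derivative $-pe^{-2t}(y')^2\le0$ and tends to $\frac1{p+1}$ at $-\infty$. Hence $|y|\le1$ and $y$ is global. Its zeros are simple by uniqueness, and $|y|$ is strictly concave wherever $y\ne0$. If $y$ had no zeros near $+\infty$, then $|y|$ would be positive and concave there, hence nondecreasing. By \eqref{ode} we would get $|y|''\to-\infty$, which is impossible for a positive function. The claims on critical points follow from strict concavity and $y'(-\infty)=0$.
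\end{proof}

\subsection{The main partial result}\label{sec:resc}

We attach to each $I_k$ a center $\tau_k$, a height $\eta_k$ and a slope $a_k$, all depending on $p$. For $k=0$ we take $\tau_0:=0$, $\eta_0:=1$, $a_0:=0$. For $k\ge1$, let $(\tau_k,\eta_k)$ be the unique point where the increasing line $t\mapsto|y'(t_k)|(t-t_k)$ meets the decreasing curve $t\mapsto e^{-2t/(p-1)}$. Thus
\begin{equation}\label{center}
\eta_k=|y'(t_k)|(\tau_k-t_k)=e^{-\frac{2\tau_k}{p-1}},\qquad a_k:=\frac{p|y'(t_k)|}{\eta_k}=\frac p{\tau_k-t_k}.
\end{equation}
For $k\ge0$, define $z_k$ by
\begin{equation}\label{z}
(-1)^ky(\tau_k+t)=\eta_k\Big(1+\frac{z_k(t)}p\Big)\qquad\text{for }\tau_k+t\in I_k,
\end{equation}
and extend it to $\R$ by its tangent lines at the finite endpoints. Then $z_k>-p$ exactly on $I_k-\tau_k$. Since $e^{2\tau_k}\eta_k^{p-1}=1$, equation \eqref{ode} gives
\[
z_k''=-e^{2t}g_p(z_k)\quad\text{in }\R,\qquad\text{where }g_p(x):=\big(\max\{1+x/p,\,0\}\big)^p.
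\]
If $k\ge1$, then at the left endpoint $t_k-\tau_k=-p/a_k$ the function $z_k$ has value $-p$ and slope $a_k$. Hence $z_k(t)=a_kt$ to the left of this point, and $z_k$ solves
\begin{equation}\label{V}
z(t)=at-\int_{-\infty}^t(t-s)e^{2s}g_p(z(s))\,ds
\end{equation}
with $a=a_k$. By \eqref{y}, this holds for $k=0$ as well.

If $g_p$ is replaced by the exponential, \eqref{V} has an explicit solution for each $a\ge0$:
\[
W_a(t):=at-2\log(1+E),\qquad\text{where }E:=\frac{e^{\theta t}}{2\theta^2},\quad\theta:=a+2.
\]
Indeed, $W_a-at$ and its derivative vanish at $-\infty$, and
\begin{equation}\label{W}
W_a'=a-\frac{2\theta E}{1+E},\qquad-W_a''=\frac{2\theta^2E}{(1+E)^2}=e^{2t+W_a}.
\end{equation}
So $W_a'$ decreases strictly from $a$ to $-(a+4)$. When $a>0$, the function $W_a$ attains its maximum $\mu$ at a single point $\zeta$, and \eqref{W} gives
\begin{equation}\label{zeta}
e^{\theta\zeta}=2\theta^2\,\frac{\theta-2}{\theta+2},\qquad e^{2\zeta+\mu}=\frac{\theta^2-4}2.
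\end{equation}

\begin{proposition}\label{prop:main}
For every $k\ge0$ the following hold, with $W:=W_{\theta_k-2}$.
\begin{itemize}
\item[(i)] $\eta_k\to h_k$ and $a_k\to\theta_k-2$.
\item[(ii)] $z_k\to W$ locally uniformly, and $z_k'\to W'$ uniformly in $\R$.
\item[(iii)] $t_{k+1}-\tau_k\to+\infty$, \ $e^{2t_{k+1}/(p-1)}\to P_{k+1}$ \ and \ $p|y'(t_{k+1})|\to Q_{k+1}$.
\item[(iv)] If $k\ge1$, then $t_k^*-\tau_k$ tends to the maximum point $\zeta$ of $W$, \ $e^{2t_k^*/(p-1)}\to1/h_k$ \ and \ $|y(t_k^*)|\to h_k$.
\end{itemize}
\end{proposition}

The proof is an induction on $k$, based on one lemma about \eqref{V}.

\subsection{A single nodal region}

\begin{lemma}\label{lem:key}
Let $z=z(\cdot\,;p)$ solve \eqref{V} with $a=a(p)\ge0$, and suppose that $a(p)\to\bar a<\infty$. Then $z\to W_{\bar a}$ locally uniformly, and $z'\to W_{\bar a}'$ uniformly in $\R$.
\end{lemma}

\begin{proof}
Fix $L>0$ and let $K:=(\bar a+1)L$. For large $p$, both $z$ and $W_a$ are at most $at\le K$ on $(-\infty,L]$. Since $0\le g_p\le\exp$ and $g_p\to\exp$ locally uniformly,
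\[
\omega_p:=\sup_{x\le K}|g_p(x)-e^x|\to0 .
\]
By the two integral equations, $d:=|z-W_a|$ is bounded on $(-\infty,L]$ and satisfies
\[
d(t)\le\int_{-\infty}^t(L-s)e^{2s}\big(\omega_p+e^Kd(s)\big)\,ds\qquad\text{for }t\le L.
\]
The kernel is integrable, so Gronwall's inequality gives $d\le C\omega_p$ on $(-\infty,L]$, with $C$ independent of $p$. As $L$ is arbitrary, $z\to W_{\bar a}$ locally uniformly.

Since $W_{\bar a}'(+\infty)\le-4$, we can now choose $L>0$ with $W_{\bar a}(L+1)-W_{\bar a}(L)<-3$. The same inequality holds for $z$ when $p$ is large. As $z$ is concave, it follows that $z(t)\le C-3t$ for $t\ge L+1$. For $t\le L+1$ we have $z(t)\le at\le C$. Therefore
\[
0\le e^{2t}g_p(z(t))\le e^{2t+z(t)}\le Ce^{-|t|}\qquad\text{in }\R,
\]
again with $C$ independent of $p$. Differentiating \eqref{V} and using dominated convergence, we conclude that
\[
\sup_\R|z'-W_{\bar a}'|\le|a-\bar a|+\int_\R e^{2s}\big|g_p(z(s))-e^{W_{\bar a}(s)}\big|\,ds\to0.\qedhere
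\]
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For $k=0$, statement (i) holds by definition.

\smallskip
\emph{Step 1. For any $k\ge0$, statement {\rm(i)} implies {\rm(ii)}, {\rm(iii)} and {\rm(iv)}.}

Lemma \ref{lem:key} gives (ii). Hence the interval $\{z_k>-p\}=I_k-\tau_k$ eventually contains any given compact set, and its right endpoint $b:=t_{k+1}-\tau_k$ tends to $+\infty$. Since $z_k'\to W'$ uniformly and $W'(+\infty)=-(\theta_k+2)$,
\[
z_k'(b)\to-(\theta_k+2)\qquad\text{and}\qquad\frac{-p-z_k(0)}b=\frac1b\int_0^bz_k'\,dt\to-(\theta_k+2).
\]
As $z_k(0)$ is bounded, $p/b\to\theta_k+2$. By \eqref{hPQ},
\[
e^{\frac{2t_{k+1}}{p-1}}=\frac1{\eta_k}\,e^{\frac{2b}{p-1}}\to P_{k+1},\qquad p|y'(t_{k+1})|=\eta_k|z_k'(b)|\to Q_{k+1},
\]
which is (iii). If $k\ge1$, then $W'$ changes sign at $\zeta$, so the only zero $t_k^*-\tau_k$ of $z_k'$ tends to $\zeta$. The rest of (iv) follows from \eqref{center} and \eqref{z}, because $t_k^*-\tau_k$ and $z_k(t_k^*-\tau_k)$ are bounded.

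\smallskip
\emph{Step 2. For any $k\ge1$, statement {\rm(iii)} for $k-1$ implies {\rm(i)} for $k$.}

Eliminating $\tau_k$ from \eqref{center}, we see that $\eta_k$ is the zero of the increasing function
\[
x\mapsto x+\frac{(p-1)|y'(t_k)|}2\log\Big(x\,e^{\frac{2t_k}{p-1}}\Big),\qquad x>0.
\]
By assumption, these functions converge pointwise to $x+\frac12Q_k\log(xP_k)$. The limit is strictly increasing, and it vanishes at $x=h_k$ by \eqref{match}. Hence $\eta_k\to h_k$, and $a_k=p|y'(t_k)|/\eta_k\to Q_k/h_k=\theta_k-2$.
\end{proof}

\section{The Dirichlet problems in $B$}\label{sec:D}

We first record two facts that apply to all three problems. By \eqref{UT}, the zeros and the critical points of $U:=U_T$ in $[0,\infty)$ are
\[
r_i=e^{(t_i-T)/\kappa},\qquad s_0=0,\qquad s_i=e^{(t_i^*-T)/\kappa}\qquad(i\ge1),
\]
and $rU'(r)=\kappa\,c(T)\,y'(T+\kappa\log r)$. Suppose that $T=T(p)$ satisfies $e^{2T/(p-1)}\to\Lambda\in(0,\infty)$. Then $U(0)=c(T)\to\Lambda$, and Proposition \ref{prop:main} gives
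\begin{equation}\label{four}
r_i^{\frac2{p-1}}\to\Big(\frac{P_i}\Lambda\Big)^{1/\kappa},\quad p\,r_i|U'(r_i)|\to\kappa\Lambda Q_i,\quad
s_i^{\frac2{p-1}}\to(\Lambda h_i)^{-1/\kappa},\quad|U(s_i)|\to\Lambda h_i
\end{equation}
for $i\ge1$, the last limit also for $i=0$.

Next, since $(rU')'=-r^{1+\alpha}|U|^{p-1}U$, the derivative of $(p+1)(rU')^2+2r^{2\kappa}|U|^{p+1}$ equals $4\kappa\,r^{1+\alpha}|U|^{p+1}$. If $U(1)U'(1)=0$, an integration by parts and this identity give
\begin{equation}\label{poho}
\int_0^1|U'|^2r\,dr=\int_0^1|U|^{p+1}r^{1+\alpha}\,dr=\frac{(p+1)U'(1)^2+2|U(1)|^{p+1}}{4\kappa}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:D}}

The function $U_T$ vanishes at $r=1$ and has $m-1$ zeros in $(0,1)$ if and only if $T=t_m$. So $u_p=U_{t_m}$, and Lemma \ref{lem:y} gives the assertions for fixed $p$. Here $\Lambda=P_m$, so \eqref{four} is \eqref{fourD}. In particular $p|u_p'(1)|\to\kappa D^m_m$, and \eqref{energyD} follows from \eqref{poho}.

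Finally, fix $\delta\in(0,1)$ and recall that $b=t_m-\tau_{m-1}\to+\infty$. By \eqref{z} and Proposition \ref{prop:main},
\[
p\,r\,u_p'(r)=(-1)^{m-1}\kappa\,c(t_m)\,\eta_{m-1}\,z_{m-1}'(b+\kappa\log r)\to(-1)^m\kappa P_mh_{m-1}(\theta_{m-1}+2)=(-1)^m\kappa D^m_m
\]
uniformly in $[\delta,1]$. Since $u_p(1)=0$, dividing by $r$ and integrating gives \eqref{green}.\qed

\subsection{Proof of Theorem \ref{thm:T}}

Let $\theta:=\theta_i$, $W:=W_{\theta-2}$, $\mu_p:=\sup z_i$ and $\mu:=\sup W$. Then $\mu_p=\mu=0$ if $i=0$, and $\mu_p\to\mu$ if $i\ge1$, by Proposition \ref{prop:main} (ii) and (iv). In both cases $|u_p(s_i)|=c(t_m)\eta_i(1+\mu_p/p)$. Inserting this in the definition of $\varepsilon_i$, we get
\[
\lambda:=t_m+\kappa\log\varepsilon_i-\tau_i=-\frac{p-1}2\log\Big(1+\frac{\mu_p}p\Big)\to-\frac\mu2 .
\]
It follows that
\[
\kappa\log\frac{r_{i+1}}{\varepsilon_i}=t_{i+1}-\tau_i-\lambda\to+\infty,
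\]
and so $\varepsilon_i\to0$, because $r_{i+1}\le1$. For $i=0$ we have $r_0=s_0=0$. For $i\ge1$, by \eqref{center} and \eqref{zeta},
\[
\kappa\log\frac{r_i}{\varepsilon_i}=-\frac p{a_i}-\lambda\to-\infty,\qquad
\kappa\log\frac{s_i}{\varepsilon_i}=t_i^*-\tau_i-\lambda\to\zeta+\frac\mu2=\frac12\log\frac{\theta^2-4}2.
\]
Finally, in $C^1_{loc}(0,+\infty)$,
\[
\xi_i(r)=\frac{z_i(\lambda+\kappa\log r)-\mu_p}{1+\mu_p/p}\to W\Big(\kappa\log r-\frac\mu2\Big)-\mu
=\log\frac{2\theta^2\beta^\theta r^{\kappa(\theta-2)}}{(\beta^\theta+r^{\kappa\theta})^2},
\]
where $\beta:=(2\theta^2)^{1/\theta}e^{\mu/2}$. This number equals $\beta_i$: for $i=0$ because $\theta=2$ and $\mu=0$, and for $i\ge1$ by \eqref{zeta}.\qed

\section{The Neumann problems and the equation in $\R^2$}\label{sec:N}

The scaling relations in Theorems \ref{thm:N} and \ref{thm:W} are cases of the identity $U_{T+\kappa\log\rho}(r)=\rho^{2\kappa/(p-1)}U_T(\rho r)$, which is immediate from \eqref{UT}.

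\subsection{Proof of Theorem \ref{thm:N}}

Put $k:=m-1$. The function $U_T$ satisfies $U_T'(1)=0$ and has $k$ zeros in $(0,1)$ if and only if $T=t_k^*$. So $\bar u_p=U_{t_k^*}$ and $\Lambda=1/h_k=SP_m$, and \eqref{four} gives the four limits. For $r$ in a compact subset of $(0,1]$ and $p$ large,
\[
(-1)^k\bar u_p(r)=c(t_k^*)\,\eta_k\Big(1+\frac{z_k(t_k^*-\tau_k+\kappa\log r)}p\Big),
\]
which tends uniformly to $\Lambda h_k=1$. Taking $r=1$ and using \eqref{zeta}, we also find
\[
p|\bar u_p(1)|^{p-1}=\kappa^2e^{2(t_k^*-\tau_k)}\Big(1+\frac{z_k(t_k^*-\tau_k)}p\Big)^{p-1}\to\kappa^2e^{2\zeta+\mu}=\kappa^2\,\frac{\theta_k^2-4}2 .
\]
Now \eqref{energyN} follows from \eqref{poho}.\qed

\subsection{Proof of Theorem \ref{thm:W}}

Here $c(T)=1$, so $e^{2T/(p-1)}=(p/\kappa^2)^{1/(p-1)}\to1$. The theorem is Lemma \ref{lem:y} together with \eqref{four} for $\Lambda=1$.\qed

\section{Analysis of the constants}\label{sec:C}

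Put $x_k:=(\theta_k-2)/2$. The following bounds are those of \cite[Section 6]{IS}; we derive both from one inequality.

\begin{lemma}\label{lem:theta}
For every $k\ge1$ we have $4k<x_k<4k+1$, that is, $8k+2<\theta_k<8k+4$.
\end{lemma}

\begin{proof}
For $x\ge0$ let $\phi(x):=xe^{-1/x}$, with $\phi(0):=0$, and $\psi(x):=(x+2)e^{1/(x+2)}$. Then $\phi$ is increasing, $x_0=0$, and \eqref{theta} reads $\phi(x_k)=\psi(x_{k-1})$. The trapezoidal rule for the convex function $1/s$ gives
\[
\log\frac{x+2}x<\frac1x+\frac1{x+2}\qquad\text{for }x>0.
\]
Used at $x+2$, this says that $\phi(x+4)<\psi(x)$ for $x\ge0$. Hence $x_k>x_{k-1}+4$, and $x_k>4k$. Used at $x$, it says that
\[
\frac{\psi'(x)}{\phi'(x)}=\frac x{x+2}\,e^{\frac1x+\frac1{x+2}}>1.
\]
Thus $\psi-\phi$ increases strictly to its limit at infinity, which is $4$. Hence $\phi(x_k)<\phi(x_{k-1})+4$, and $x_k-1<\phi(x_k)<4k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
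Let $n:=m-1$. By Theorems \ref{thm:D} and \ref{thm:N},
\[
\|u_p\|_{L^\infty}\to P_m=\frac1{h_n}\,e^{\frac1{x_n+2}},\qquad\|\bar u_p\|_{L^\infty}\to\frac1{h_n}.
\]
If $m=1$, then $P_1=\sqrt e$, $K_1^-=1$ and $K_1^+=3/2$, so the bounds for $u_p$ hold. If $m\ge2$, then
\[
\frac1{h_n}=\frac{x_n}2\prod_{k=1}^{n-1}\frac{x_k}{x_k+2}.
\]
This expression is increasing in each $x_k$. By the identity $\Gamma(s+1)=s\Gamma(s)$, it equals $K_m^-$ when every $x_k$ is replaced by $4k$, and $K_m^+$ when every $x_k$ is replaced by $4k+1$. Lemma \ref{lem:theta} therefore gives $K_m^-<1/h_n<K_m^+$. It also gives $4m-2<x_n+2<4m-1$, and the stated bounds follow.

As $m\to\infty$ we have $K_m^-\sim c_1\sqrt m$ and $K_m^+\sim c_2\sqrt m$. So the quotient
\[
\frac1{h_nK_m^-}=\frac{x_n}{4n}\prod_{k=1}^{n-1}\Big(\frac{x_k}{x_k+2}\cdot\frac{4k+2}{4k}\Big)
\]
is bounded. The factors of the product exceed $1$ and $x_n/(4n)\to1$, so the quotient converges. Thus $1/h_{m-1}\sim P_m\sim\ell\sqrt m$ for some $\ell\in[c_1,c_2]$. The last assertion follows, since $|u_p(s_i)|\to P_mh_i$ and $|\bar u_p(\bar s_i)|\to h_i/h_{m-1}$.
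\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Adimurthi and M. Grossi, \emph{Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity}, Proc. Amer. Math. Soc. 132 (2004), 1013--1019.

\bibitem{ADI} A. L. Amadori, F. De Marchis and I. Ianni, \emph{Morse index computation for radial solutions of the H\'enon problem in the disk}, arXiv:2102.13553.

\bibitem{AmG} A. L. Amadori and F. Gladiali, \emph{The H\'enon problem with large exponent in the disc}, arXiv:1904.05907.

\bibitem{AP} F. V. Atkinson and L. A. Peletier, \emph{Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$}, Arch. Rational Mech. Anal. 96 (1986), 147--165.

\bibitem{DIP} F. De Marchis, I. Ianni and F. Pacella, \emph{Asymptotic analysis and sign-changing bubble towers for Lane-Emden problems}, J. Eur. Math. Soc. 17 (2015), 2037--2068.

\bibitem{GGP} M. Grossi, C. Grumiau and F. Pacella, \emph{Lane Emden problems with large exponents and singular Liouville equations}, J. Math. Pures Appl. 101 (2014), 735--754.

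\bibitem{IS} I. Ianni and A. Salda\~na, \emph{Sharp asymptotic behavior of radial solutions of some planar semilinear elliptic problems}, arXiv:1908.10503. Statement numbers refer to the preprint.

\bibitem{KS} N. Kamburov and B. Sirakov, \emph{Uniform a priori estimates for positive solutions of the Lane-Emden equation in the plane}, Calc. Var. Partial Differential Equations 57 (2018), Paper 164.

\bibitem{MM} B. McLeod and K. McLeod, \emph{The critical Sobolev exponent in two dimensions}, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988), 1--15.

\bibitem{N} D. Naimen, \emph{Concentration and oscillation analysis of positive solutions to semilinear elliptic equations with exponential growth in a disc}, arXiv:2404.01634.

\bibitem{RW1} X. Ren and J. Wei, \emph{On a two-dimensional elliptic problem with large exponent in nonlinearity}, Trans. Amer. Math. Soc. 343 (1994), 749--763.

\bibitem{RW2} X. Ren and J. Wei, \emph{Single-point condensation and least-energy solutions}, Proc. Amer. Math. Soc. 124 (1996), 111--120.

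\bibitem{WWWZ} K. Wang, J. Wei, K. Wu and H. Zhao, \emph{On bubble tree convergence in the two-dimensional Lane-Emden problem}, arXiv:2612.16443.

\end{thebibliography}

\end{document}
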